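\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Dual}{\mathrm{Dual}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Cosp}{\mathrm{Cosp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ho}{\mathrm{h}}
\newcommand{\SW}{\mathrm{SW}}
\DeclareMathOperator*{\colim}{colim}

\title{Coherence for full dualizability in all dimensions}
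\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n$ we construct a presentation, with $3n^2+3n+1$ cells, of the free symmetric monoidal $(\infty,n)$-category with duals on one object. It rests on a criterion for dualizability with one adjunction for each dimension and handle index. We prove that the least possible number of noninvertible generators is $3n+1$, and that the least possible number of cells grows linearly in $n$. More generally, freely adjoining all adjoints preserves finite presentability of $E_k$-monoidal $(\infty,n)$-categories if and only if $n+k\neq 2$. Under the cobordism hypothesis, we obtain finite presentations of the fully extended framed bordism categories in all dimensions, and we determine which other tangential structures admit one.
\end{abstract}

\section{Introduction}

This paper gives, for each $n\geq 1$, a finite presentation $\Dual_n$ of a symmetric monoidal $(\infty,n)$-category with a distinguished object $X$. We call a symmetric monoidal functor $\Dual_n\to\CC$ a \textbf{coherent $n$-dualizable object} of $\CC$. We prove that every $n$-dualizable object underlies a coherent one, uniquely up to a contractible space of choices. The case of weak $3$-categories is the stated aim of Ara\'ujo's work on coherent adjunctions \cite[Section 1.4]{adj4}.

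The statement uses the following terms. A presentation is a sequence of cell attachments. A \textbf{directed} cell adds a morphism with a given source and target, and an \textbf{invertible} cell adds an equivalence. Relations count as invertible cells. We write $\CC_0^{(n)}$ for the space of $n$-dualizable objects of $\CC$.

\begin{theorem}[Main Theorem]\label{main}
Let $n\geq 1$.
\begin{enumerate}
\item[(a)] The presentation $\Dual_n$ has $3n^2+3n+1$ cells and presents the free symmetric monoidal $(\infty,n)$-category with duals on one object. For every symmetric monoidal $(\infty,N)$-category $\CC$ with $N\geq n$, evaluation at $X$ is an equivalence
\[
E_X:\Map(\Dual_n,\CC)\to\CC_0^{(n)}.
\]
\item[(b)] For $n\geq 2$, the same category has a presentation with $18n-17$ cells.
\item[(c)] Every presentation of it has at least two directed cells in each of the dimensions $0,1$ and at least three in each of the dimensions $2,\dots,n$. Some finite presentation attains all these bounds, and so has exactly $3n+1$ directed cells.
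\end{enumerate}
\end{theorem}

One adjunction can be made coherent with six cells. The problem is to decide which adjunctions to adjoin, since a category with duals needs both adjoints of all its morphisms of dimension less than $n$. We solve it by an algebraic form of handle theory. Iterated units and counits behave like the handles $D^p\times D^q$, and passing to adjoints exchanges $p$ and $q$. This gives (a). A cancellation argument reduces the handles of each dimension to three morphisms, which gives (b) and the upper bound in (c). The lower bound comes from a field theory with values in cospans of spaces.

In Section \ref{other} we prove other versions of the Main Theorem. One of them allows arbitrary finite generating data.

\begin{theorem}\label{general}
Let $n\geq 1$ and $0\leq k\leq\infty$. Freely adjoining all adjoints takes finitely presented $E_k$-monoidal $(\infty,n)$-categories to finitely presented ones if and only if $n+k\neq 2$. Here $k=0$ means that there is no monoidal structure, and for $k\geq 1$ duals of objects are included.
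\end{theorem}

\subsection{A criterion for dualizability}

Write $u(f)$ and $c(f)$ for the unit and counit of an adjunction $f\dashv f^R$. The known test for $n$-dualizability asks that every word of length less than $n$ in $u$ and $c$, applied to $X$, have a right adjoint. These are $2^n-1$ conditions. We show that the order of the letters is irrelevant. Put $h_{p,q}=c^pu^q(X)$.

\begin{theorem}\label{criterion}
Let $d\geq 1$, and let $X$ be a $d$-dualizable object of a symmetric monoidal $(\infty,d+1)$-category.
\begin{enumerate}
\item[(a)] $X$ is $(d+1)$-dualizable if and only if $h_{p,d-p}$ has a right adjoint for $0\leq p\leq d$.
\item[(b)] These $d+1$ conditions are independent: every subset of them occurs, in some example, as the set of those which fail.
\item[(c)] For $d\geq 2$, they all hold if and only if the following three morphisms have right adjoints:
\[
h_{0,d},\qquad M_d=h_{1,d-1}\otimes h_{2,d-2}\otimes\cdots\otimes h_{d-1,1},\qquad h_{d,0}.
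\]
\end{enumerate}
\end{theorem}

So for $n\geq 2$, $n$-dualizability is decided by $3n-3$ adjunctions.

\subsection{Bordism categories}

The theorems above do not use the cobordism hypothesis. That statement was formulated in \cite{BD}, a proof is sketched in \cite{Lurie}, and another is given in the preprint \cite{GP}. We use it only to translate our results into geometry.

\begin{corollary}\label{bord}
Assume the cobordism hypothesis, in the form recalled in Section \ref{tangential}. Then $\Dual_n$ presents $\Bord_n^{\mathrm{fr}}$. For a tangential structure $\zeta:B\to BO(n)$, the symmetric monoidal $(\infty,n)$-category $\Bord_n^\zeta$ is finitely presented if and only if $B$ has the homotopy type of a finite CW complex. If $B$ is a CW complex with finite $(n+1)$-skeleton, then the homotopy $n$-category of $\Bord_n^\zeta$ is finitely presented as a symmetric monoidal weak $n$-category.
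\end{corollary}

For example, the oriented, spin and unoriented bordism categories are then finitely presented as weak $n$-categories, but for $n\geq 2$ not as $(\infty,n)$-categories.

\subsection{Coherence}

Dualizability is defined by asking that certain morphisms exist. As in \cite{adj4}, a coherent replacement must consist of data alone, and must add no information to the object $X$. The equivalence $E_X$ expresses this.

Our cell attachments are pushouts of $(\infty,n)$-categories. The results therefore apply to weak categories directly, and need neither a strictification theorem nor a string diagram calculus. We do not compare our mapping spaces with the strict groupoids of transfors in \cite{adj4}.

\subsection{Related work}

Finite presentations of fully extended bordism bicategories are due to Schommer-Pries \cite{SP} and, in the framed case, to Pstr\k{a}gowski \cite{Piotr}, who introduced coherent fully dual pairs. Ara\'ujo's thesis \cite{thesis} treats $3$-dualizable objects in strict symmetric monoidal $3$-categories. We know of no earlier presentation for $n\geq 4$.

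Coherence for one adjunction is studied in \cite{RV,adj3,adj4}. The six cells of Section \ref{single} are those proposed in \cite[Section 6]{adj4}. The argument that they suffice is essentially that of Riehl and Shulman for half-adjoint diagrammatic adjunctions \cite[Section 11]{RS}, and we claim no novelty for it. Models for adjoining adjoints to $1$-morphisms appear in \cite{RR,Abellan}.

The reduction of $n$-dualizability to a binary tree of one-sided adjunctions is in \cite[Chapter 4]{thesis}; see also \cite{DSS,SS}. Combined with the six cells, it would already yield a presentation of exponential size for one object. Our Lemma \ref{saddle} is a form of the exchange principle in Lurie's index filtration \cite[Section 3.4]{Lurie}, and that filtration is the source of our indexing by handles. Here we iterate the principle in a category which is not assumed to have adjoints. For the particular case of $E_n$-algebras in higher Morita categories, criteria indexed by handles are studied in \cite{BJSS,BV,SSS}. Lemma \ref{mate} extends a familiar argument about $2$-dualizable objects, for which see \cite[Proposition 4.2.3]{Lurie} and \cite{Piotr}.

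\subsection{Future work}

The Main Theorem places the least total number of cells between $3n+1$ and $18n-17$, for $n\geq 2$. We have not determined it, nor whether two adjunctions could replace the three in Theorem \ref{criterion}(c). The cells of $\Dual_n$ are given by an explicit recursion, but the extra cells for a tangential structure are described only through the action of $O(n)$. Formulas for them would be useful in computations.

\section{Background}

We fix notation and collect the facts on adjunctions, presentations and cospans used below.

\subsection{Higher categories}

From now on, \textbf{$n$-category} means $(\infty,n)$-category. For $1\leq k\leq\infty$, a \textbf{$k$-monoidal} $n$-category is an $E_k$-algebra in the $\infty$-category of $n$-categories. A $0$-monoidal $n$-category is just an $n$-category. We write $F$ for the free $k$-monoidal functor. For $N\geq n$, the inclusion of $k$-monoidal $n$-categories into $k$-monoidal $N$-categories has a right adjoint $\iota_n$, which discards the noninvertible morphisms above dimension $n$. In particular, this inclusion preserves colimits.

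The suspension $\Sigma A$ has two objects, and $A$ is its only nontrivial category of morphisms. The functor $\Sigma$ preserves pushouts. We put $\theta^{(j)}=\Sigma^j(*)$, so that $\CC_j=\Map(\theta^{(j)},\CC)$ is the space of $j$-morphisms of $\CC$. Sources and targets are denoted by $s$ and $t$. For a space $K$ and $j\geq 1$, a map $\Sigma^jK\to\CC$ consists of parallel $(j-1)$-morphisms $a,b$ and a map $K\to\CC(a,b)_0$.

A \textbf{weak $N$-category} is an $N$-category in which the spaces of $N$-morphisms with given source and target are discrete. Its spaces of $j$-morphisms with given source and target are then $(N-j)$-truncated.

\subsection{Adjunctions}

Put $e=1$ if $k=0$, and $e=0$ otherwise. A $j$-morphism with $j\geq e$ is a $1$-morphism $f:x\to y$ of an \textbf{ambient category} $\BB$. This is some $\CC(a,b)$ if $j\geq 2$, it is $\CC$ if $j=1$, and it is the delooping of $\CC$ if $j=0$. In $\BB$ we denote composition along objects by juxtaposition, and composition along $1$-morphisms by $\circ$.

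An \textbf{adjunction} $f\dashv f^R$ is given by $u(f):\id_x\to f^Rf$ and $c(f):ff^R\to\id_y$ satisfying the triangle identities in the homotopy $2$-category $\ho_2\BB$. Given $f$, such data are unique up to equivalence. Left adjoints are denoted by $f^L$.

\begin{definition}
A $k$-monoidal $n$-category \textbf{has adjoints} if all its $j$-morphisms with $e\leq j<n$ have left and right adjoints. For $k\geq 1$, an object of a $k$-monoidal $N$-category is \textbf{$n$-dualizable} if it lies in the essential image of a $k$-monoidal functor from a $k$-monoidal $n$-category with adjoints.
\end{definition}

For $k=\infty$ and $N=n$, these are the notions ``has duals'' and ``fully dualizable'' of \cite[Section 2.3]{Lurie}. The next lemma is well known; see \cite[Remark 3.4.22]{Lurie}.

\begin{lemma}\label{ambi}
Let $f\dashv g$ have unit $\eta$ and counit $\varepsilon$. If $\eta$ and $\varepsilon$ have right adjoints, then $g\dashv f$ with unit $\varepsilon^R$ and counit $\eta^R$. The same holds with left adjoints.
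\end{lemma}

\begin{proof}
Take right adjoints in $(\varepsilon f)\circ(f\eta)\simeq\id_f$ and $(g\varepsilon)\circ(\eta g)\simeq\id_g$. This gives $(f\eta^R)\circ(\varepsilon^Rf)\simeq\id_f$ and $(\eta^Rg)\circ(g\varepsilon^R)\simeq\id_g$. Left adjoints are treated in the same way.
\end{proof}

\subsection{Whiskering}

\begin{definition}
A \textbf{whiskering} of a $j$-morphism $x$ is a composite or tensor product of $x$, on either side, with a morphism of dimension less than $j$. We write $y\preceq x$ if $y$ can be obtained from $x$ by finitely many whiskerings and moves within a path component of $\CC_j$. We write $x\sim y$ if $x\preceq y$ and $y\preceq x$.
\end{definition}

A path in $\CC_j$ may move the source and target. So composing $x$ with an equivalence does not change its component.

\begin{lemma}\label{whisker}
Suppose that $y\preceq x$ and that $x$ has a right adjoint. Then so does $y$, and for any choices of adjunctions we have $y^R\preceq x^R$, $u(y)\preceq u(x)$ and $c(y)\preceq c(x)$. The same holds for left adjoints.
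\end{lemma}

\begin{proof}
Whiskering with a fixed morphism is a functor between ambient categories. It therefore takes an adjunction to an adjunction, and it acts on the adjoint, unit and counit by whiskering. Adjunctions can also be transported along paths in $\CC_j$. Uniqueness of adjunctions shows that the choices do not matter.
\end{proof}

\begin{definition}
For $j\geq 1$, a class $S$ of $j$-morphisms is \textbf{closed} if it contains the identities, is stable under composition along $(j-1)$-morphisms, and contains $y$ whenever $y\preceq x\in S$. For $k\geq 1$, a class of objects is closed if it contains the unit and is stable under equivalences and tensor products.
\end{definition}

By interchange, any composite or tensor product of two $j$-morphisms is a composite of their whiskerings along a $(j-1)$-morphism. So a closed class is stable under all compositions and under $\otimes$. Preimages of closed classes under functors are closed. By Lemma \ref{whisker}, the $j$-morphisms with a right adjoint form a closed class, and so do those with a left adjoint.

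\subsection{Presentations}

\begin{definition}
Let $0\leq j\leq n$ and $m\geq 0$, and put $S^{-1}=\emptyset$. Attaching a \textbf{cell of type $(j,m)$} means forming a pushout along
\[
F(\Sigma^jS^{m-1})\to F(\theta^{(j)}).
\]
The cell has \textbf{dimension} $j+m$. It is \textbf{directed} if $m=0$ and \textbf{invertible} otherwise. A \textbf{presentation} is a well-ordered sequence of cell attachments, starting from the initial object. We use the same letter for a presentation and its colimit. A category is \textbf{finitely presented} if it is equivalent to the colimit of a finite presentation.
\end{definition}

Extending a functor over a directed cell means choosing a $j$-morphism with given boundary. Extending it over an invertible cell means filling an $(m-1)$-sphere in a space of parallel $j$-morphisms. If the target is a weak $N$-category, then cells of dimension $N+1$ are equations, and cells of higher dimension impose nothing. Finitely presented categories are compact objects, because the $F(\theta^{(j)})$ are.

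\begin{lemma}\label{generation}
Let $\PP$ be a presentation. A closed class $S$ of $j$-morphisms of $\PP$ which contains the directed $j$-cells contains all $j$-morphisms.
\end{lemma}

\begin{proof}
Regard $\PP$ as a complete Segal $\Theta_n$-space \cite{Rezk}. For $T\in\Theta_n$, let $\PP_S(T)\subset\PP(T)$ consist of the maps sending every $j$-morphism of $T$ into $S$. Since $S$ contains the identities and is stable under all compositions and tensor products, this defines a $k$-monoidal $n$-category with a monomorphism $\PP_S\to\PP$.

We lift the stages of the presentation to $\PP_S$ one at a time. For a cell of type $(i,m)$, it suffices to check that the corresponding map $\theta^{(i)}\to\PP$ sends $j$-morphisms into $S$. A $j$-morphism of $\theta^{(i)}$ is an identity or comes from $\Sigma^iS^{m-1}$, with one exception: the top morphism when $(i,m)=(j,0)$. That one is sent into $S$ by hypothesis. So $\PP_S\to\PP$ has a section, and is an equivalence.
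\end{proof}

\subsection{Coherence for a single adjunction}\label{single}

Let $l:x\to y$ be a $j$-morphism of $\PP$, with $e\leq j<n$.

\begin{definition}\label{six}
We obtain $\PP[l^R]$ from $\PP$ by attaching
\begin{enumerate}
\item a directed $j$-cell $r:y\to x$;
\item directed $(j+1)$-cells $\eta:\id_x\to rl$ and $\varepsilon:lr\to\id_y$;
\item two \textbf{cusps} of type $(j+1,1)$,
\[
C_r:(r\varepsilon)\circ(\eta r)\simeq\id_r,\qquad C_l:(\varepsilon l)\circ(l\eta)\simeq\id_l;
\]
\item a \textbf{swallowtail} $\SW:U(C_l)\simeq\gamma$ of type $(j+1,2)$.
\end{enumerate}
Here $U:\Map(l,l)\to\Map(\id_x,rl)$ is the map $\phi\mapsto(r\phi)\circ\eta$. The path $\gamma$ is given by interchange followed by $C_r$:
\[
(r\varepsilon l)\circ(rl\eta)\circ\eta\;\simeq\;(r\varepsilon l)\circ(\eta rl)\circ\eta\;\simeq\;\eta .
\]
Reversing the $1$-morphisms of the ambient category defines $\PP[l^L]$.
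\end{definition}

\begin{proposition}\label{oneadj}
The map $\Map(\PP[l^R],\CC)\to\Map(\PP,\CC)$ is an equivalence onto the components of those functors which send $l$ to a morphism with a right adjoint. The same holds for $\PP[l^L]$ and left adjoints.
\end{proposition}

\begin{proof}
Fix a functor $\PP\to\CC$, and denote the image of $l$ again by $l$. The fibre is the space of choices of the six cells in $\CC$. A point of it gives an adjunction, so it is empty unless $l$ has a right adjoint. Suppose that it has one.

If $(r,\eta)$ is part of an adjunction, then $\Map(r,g)\to\Map(\id_x,gl)$ is an equivalence for every $g:y\to x$. So these pairs are the initial objects in the $\infty$-category of pairs $(g,\id_x\to gl)$, and they form a contractible space. Fix one. For all $a$ and $b$, transposition is an equivalence
\[
\Map(la,b)\to\Map(a,rb),\qquad\phi\mapsto(r\phi)\circ(\eta a).
\]
For $(a,b)=(r,\id_y)$, its fibre over $\id_r$ is the space of pairs $(\varepsilon,C_r)$, which is therefore contractible. For $(a,b)=(\id_x,l)$, it is the map $U$. The pairs $(C_l,\SW)$ form the fibre over $\gamma$ of the map induced by $U$ on path spaces, so they too form a contractible space.
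\end{proof}

\begin{remark}
Invertible cells can be expanded into ordinary ones. If $f$ is an equivalence, the pairs $(g,\varepsilon:fg\simeq\id)$ form a contractible space. Given one, so do the pairs consisting of $\eta:\id\simeq gf$ and a path $(\varepsilon f)\circ(f\eta)\simeq\id_f$. This is the half-adjoint description of equivalences in \cite[Section 4.2]{HoTT}. It replaces an invertible cell of dimension $d\leq n$ by two directed $d$-cells and three invertible cells of higher dimension. The process stops above dimension $n$, where invertibility is automatic. So the notion of finite presentability does not depend on allowing invertible cells in low dimensions. This observation and Proposition \ref{oneadj} are the two conjectures of \cite[Section 6]{adj4}, read in weak categories.
\end{remark}

\subsection{Cospans}\label{cospans}

We use the following results of Haugseng \cite{Haugseng}, stated for cospans instead of spans. To an $\infty$-category $\EE$ with finite colimits he associates a symmetric monoidal $n$-category $\Cosp_n(\EE)$ with adjoints. The construction is natural for functors preserving finite colimits. Its space of objects is that of $\EE$, and a $j$-morphism $w$ is a $j$-fold iterated cospan. This diagram has a terminal vertex, the \textbf{apex} $|w|$. Composition is given by pushouts and the tensor product by coproducts. The right adjoint of $w$ is the reversed cospan, with unit and counit
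\begin{equation}\label{cospanunit}
|sw|\to|w|\leftarrow|w|\sqcup_{|tw|}|w|,\qquad\qquad |w|\sqcup_{|sw|}|w|\to|w|\leftarrow|tw|.
\end{equation}
For an object $w$ we put $|sw|=|tw|=\emptyset$.

We write $\Cosp_n$ when $\EE$ is the $\infty$-category of \textbf{finite spaces}, meaning those with the homotopy type of a finite CW complex.

\section{The presentation}

We first name the morphisms which will receive adjoints.

\begin{definition}
The \textbf{handles} of a $j$-morphism $f$, with $j\geq e$, are defined by
\[
h_{0,0}=f,\qquad h_{0,q+1}=u(h_{0,q}),\qquad h_{p+1,q}=c(h_{p,q}),
\]
whenever the right adjoints involved exist. The handle $h_{p,q}=h_{p,q}(f)$ has dimension $j+p+q$, and we call $p$ its \textbf{index}.
\end{definition}

By Lemma \ref{whisker}, handles are well defined up to $\sim$. Whether they have adjoints does not depend on any choices.

\begin{definition}
The presentation $\Dual_n$ starts with one directed $0$-cell $X$. Then, for $d=0,\dots,n-1$ in turn, we attach the six cells of Definition \ref{six} for each of the $d+1$ morphisms $l=h_{p,q}(X)$ with $p+q=d$. The new cells $\eta$ and $\varepsilon$ supply the handles of dimension $d+1$.
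\end{definition}

This makes sense for $k$-monoidal $n$-categories with any $k\geq 1$. The number of cells is
\[
1+6\binom{n+1}{2}=3n^2+3n+1.
\]

\begin{example}
In $\Dual_3$ we give right adjoints to six morphisms: the point $X$; the coevaluation $h_{0,1}$ and the evaluation $h_{1,0}$; and the cup $h_{0,2}$, the saddle $h_{1,1}$ and the cap $h_{2,0}$. The cells are distributed as follows.
\[
\begin{array}{l|cccccc}
\text{dimension}&0&1&2&3&4&5\\ \hline
\text{directed}&2&4&7&6&0&0\\
\text{invertible}&0&0&2&5&8&3
\end{array}
\]
In a weak $3$-category, the eight $4$-cells are equations and the three $5$-cells can be dropped.
\end{example}

\begin{example}\label{spheres}
Let $X$ be the one-point space, as an object of $\Cosp_n$. By \eqref{cospanunit}, every handle has a point as its apex. Applying $u$ suspends the target, and applying $c$ suspends the source. So $h_{p,q}$ is a cospan
\[
S^{p-1}\to *\leftarrow S^{q-1}.
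\]
These are the homotopy types of $D^p\times D^q$ and the two parts of its boundary.
\end{example}

\section{Proof of the main Theorem}

We prove part (a) in Sections \ref{commute} and \ref{hasadj}, part (b) in Section \ref{three}, and part (c) in Sections \ref{attained} and \ref{lower}.

\subsection{Units and counits commute}\label{commute}

In this subsection $k$ is arbitrary.

\begin{lemma}\label{saddle}
Let $f\dashv g$ have unit $\eta$ and counit $\varepsilon$, and suppose that $\eta$ and $\varepsilon$ have right adjoints. Then $c(\eta)\sim u(\varepsilon)$. Moreover, $c(\eta)\preceq f\,c(\eta)$.
\end{lemma}

\begin{proof}
Let $\BB$ be the ambient category of $f:x\to y$. Then $c(\eta)$ is an arrow of $\BB(gf,gf)$, and $u(\varepsilon)$ is an arrow of $\BB(fg,fg)$. We compare them using the functors
\begin{align*}
\Phi&:\BB(gf,gf)\to\BB(fgf,f),&\Phi(\alpha)&=(\varepsilon f)\circ(f\alpha),\\
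\Psi&:\BB(fg,fg)\to\BB(fgf,f),&\Psi(\beta)&=(f\eta^R)\circ(\beta f).
\end{align*}
Put $\Phi'(\gamma)=(g\gamma)\circ(\eta gf)$ and $\Psi'(\gamma)=(\gamma g)\circ(fg\varepsilon^R)$. Interchange, the triangle identities and Lemma \ref{ambi} give natural equivalences
\[
\Phi'\Phi(\alpha)\simeq(g\varepsilon f)\circ(\eta gf)\circ\alpha\simeq\alpha,\qquad
\Psi'\Psi(\beta)\simeq(f\eta^Rg)\circ(fg\varepsilon^R)\circ\beta\simeq\beta.
\]
All four functors act on arrows by whiskering. Hence $c(\eta)\sim\Phi(c(\eta))$ and $u(\varepsilon)\sim\Psi(u(\varepsilon))$. Since $\Phi(c(\eta))\preceq f\,c(\eta)$, the second assertion follows.

It remains to show that $\Phi(c(\eta))$ and $\Psi(u(\varepsilon))$ are isomorphic arrows. We work in the $2$-category $\ho_2(\BB(x,y))$, and denote vertical composition of its $2$-cells by a dot. Put $a=f\eta$ and $b=\varepsilon f$, with the adjunctions obtained by whiskering those of $\eta$ and $\varepsilon$. Then
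\[
\Phi(c(\eta))=b\circ c(a),\qquad\Psi(u(\varepsilon))=a^R\circ u(b).
\]
The composite adjunction $b\circ a\dashv a^R\circ b^R$ has counit $\kappa=c(b)\cdot(b\circ c(a)\circ b^R)$. Since $b\circ a\simeq\id_f$, this counit is invertible. By interchange and a triangle identity for $b$,
\[
(\kappa\circ b)\cdot\big((b\circ a)\circ a^R\circ u(b)\big)
=(c(b)\circ b)\cdot(b\circ u(b))\cdot(b\circ c(a))
=b\circ c(a).
\]
As $\kappa\circ b$ is invertible and $b\circ a\simeq\id_f$, the arrow $b\circ c(a)$ is isomorphic to $a^R\circ u(b)$.
\end{proof}

\begin{proposition}\label{pascal}
Suppose that the handles $h_{p,q}$ of $f$ have right adjoints for all $p+q<m$. Then $u(h_{p,q})\sim h_{p,q+1}$ for all $p+q<m$.
\end{proposition}

\begin{proof}
We use induction on $p$, the case $p=0$ being the definition. Let $p\geq 1$ and $g=h_{p-1,q}$. We have $c(g)=h_{p,q}$, and $u(g)\sim h_{p-1,q+1}$ by induction. So both have right adjoints. Lemmas \ref{saddle} and \ref{whisker} give
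\[
u(h_{p,q})=u(c(g))\sim c(u(g))\sim c(h_{p-1,q+1})=h_{p,q+1}.\qedhere
\]
\end{proof}

\begin{remark}
It follows that every word of length less than $m$ in $u$ and $c$, applied to $f$, has a right adjoint. So the $m$-times right adjunctibility of \cite{JFS,SS}, which governs relative field theories, amounts to $\binom{m+1}{2}$ conditions instead of $2^m-1$.
\end{remark}

\subsection{The presentation has adjoints}\label{hasadj}

In this subsection $k\geq 2$.

\begin{lemma}\label{poincare}
Let $X$ be an object whose handles $h_{p,q}$ have right adjoints for $p+q<n$. Then $h_{p,q}^R\sim h_{q,p}$ for $1\leq p+q<n$.
\end{lemma}

\begin{proof}
We use induction on $p+q$. Suppose that $p+q=1$. By Lemma \ref{ambi}, there is an adjunction $X^R\dashv X$ with unit $c(X)^R$ and counit $u(X)^R$. There is another such adjunction, whose unit and counit are $u(X)$ and $c(X)$ composed with the braiding and its inverse. By uniqueness, $c(X)^R\sim u(X)$ and $u(X)^R\sim c(X)$.

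Now let $p+q\geq 2$. If $p\geq 1$, put $g=h_{p-1,q}$. Both $u(g)$ and $c(g)$ have right adjoints, by Proposition \ref{pascal}. So $h_{p,q}^R=c(g)^R$ is a unit for $g^R\dashv g$. By induction $g^R\sim h_{q,p-1}$, and therefore
\[
h_{p,q}^R\sim u(g^R)\sim u(h_{q,p-1})\sim h_{q,p}.
\]
If $p=0$, put $g=h_{0,q-1}$. In the same way, $h_{0,q}^R=u(g)^R\sim c(g^R)\sim c(h_{q-1,0})=h_{q,0}$.
\end{proof}

\begin{proposition}\label{dualadj}
For $1\leq d\leq n$, every directed $d$-cell of $\Dual_n$ is related by $\sim$ to a handle of $X$. The category $\Dual_n$ has adjoints.
\end{proposition}

\begin{proof}
A directed cell of positive dimension is the unit, the counit or the right adjoint of a handle. So the first assertion follows from Proposition \ref{pascal} and Lemma \ref{poincare}.

For $1\leq p+q<n$, the handle $h_{p,q}$ has a right adjoint by construction. It has a left adjoint because $h_{p,q}\sim h_{q,p}^R$. The directed $0$-cells $X$ and $X^R$ are adjoint to each other on both sides, because of the braiding. Thus all directed cells of dimension less than $n$ have both adjoints, and Lemma \ref{generation} applies.
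\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(a) and \ref{criterion}(a)]
By Proposition \ref{oneadj}, evaluation at $X$ identifies $\Map(\Dual_n,\CC)$ with a union of components of $\CC_0$. It consists of the objects whose handles $h_{p,q}$ have right adjoints for $p+q<n$. Every $n$-dualizable object has this property, since functors preserve adjunctions. Conversely, an object with this property is in the image of $\Dual_n$, which has adjoints. So $E_X$ is an equivalence onto $\CC_0^{(n)}$.

If $\CC$ is an $n$-category with adjoints, then $\CC_0^{(n)}=\CC_0$. So $\Dual_n$ is free on $X$ among such categories. Comparing the cases $n=d$ and $n=d+1$ gives Theorem \ref{criterion}(a).
\end{proof}

\begin{remark}
This proof works for every $k\geq 2$. Under the tangle hypothesis \cite[Section 4.4]{Lurie}, the same cells therefore present framed $n$-tangles in every codimension $k\geq 2$. For $n=1$ that hypothesis is proved in \cite{AF}, so the completed $(\infty,1)$-categories of framed tangles considered there have presentations with seven cells when $k\geq 2$.
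\end{remark}

\subsection{Three morphisms generate the handles}\label{three}

For the rest of this section $k=\infty$. Let $d\geq 2$, and let $X$ be a $d$-dualizable object, so that its handles of dimension at most $d$ are defined. For a morphism $g$ of dimension less than $d$, we write $1_g$ for its iterated identity of dimension $d$.

\begin{lemma}\label{tensor}
If $x,y,z$ have the same dimension and $y\preceq x$, then $y\otimes z\preceq x\otimes z$.
\end{lemma}

\begin{proof}
It suffices to treat a single move. A move within a component is preserved by $-\otimes z$. Tensoring with a fixed morphism commutes with $-\otimes z$, by symmetry. Finally, suppose that $y=m\circ_ix$ is a composite along an $i$-morphism, where $m$ has smaller dimension than $x$. If $t_iz$ denotes the $i$-dimensional target of $z$, then
\[
y\otimes z\simeq(m\otimes t_iz)\circ_i(x\otimes z),
\]
which is a whiskering of $x\otimes z$. The case $y=x\circ_im$ is the same, with the source of $z$.
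\end{proof}

The next lemma says that a handle of middle index absorbs identities.

\begin{lemma}\label{absorb}
Let $h=h_{p,q}$ with $p,q\geq 1$ and $p+q=d$. If $G$ is a tensor product of handles of dimension $d-1$, then $h\preceq h\otimes 1_G$.
\end{lemma}

\begin{proof}
We first show that $h\preceq h\otimes 1_X$. Lemma \ref{saddle}, applied to $f=X$, gives $h_{1,1}\preceq X\otimes h_{1,1}$. Suppose that $w\preceq X\otimes w$ and that $w$ has a right adjoint. Then $X\otimes w$ has a right adjoint, with unit $X\otimes u(w)$ and counit $X\otimes c(w)$. By Lemma \ref{whisker}, $u(w)\preceq X\otimes u(w)$ and $c(w)\preceq X\otimes c(w)$. By Proposition \ref{pascal}, $h$ is obtained from $h_{1,1}$ by applying $u$ and $c$, up to $\sim$. The claim follows, using Lemma \ref{tensor} and symmetry.

Next we show that $1_X\preceq 1_g$ for every handle $g$ of dimension less than $d$. Suppose that $g$ is $u(g')$ or $c(g')$. The triangle identity
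\[
(c(g')\,g')\circ(g'\,u(g'))\simeq\id_{g'}
\]
obtains $\id_{g'}$ from $g$ by composing with morphisms of dimension less than $d$. The same operations are whiskerings of the $d$-morphism $1_g$. Hence $1_{g'}\preceq 1_g$, and the claim follows by induction on the dimension of $g$.

By Lemma \ref{tensor} we get $h\preceq h\otimes 1_X\preceq h\otimes 1_g$. Apply this to the factors of $G$ one at a time, using Lemma \ref{tensor} again.
\end{proof}

\begin{proposition}\label{cancel}
A closed class $S$ of $d$-morphisms containing $h_{0,d}$, $M_d$ and $h_{d,0}$ contains every $d$-dimensional handle of $X$.
\end{proposition}

\begin{proof}
Write $h_i=h_{i,d-i}$. For $0\leq i<d$ put $g_i=h_{i,d-1-i}$, and consider the two halves of a triangle identity,
\[
a_i=g_i\,u(g_i),\qquad b_{i+1}=c(g_i)\,g_i .
\]
By Proposition \ref{pascal} we have $a_i\preceq h_i$ and $b_{i+1}\preceq h_{i+1}$. Also $b_{i+1}\circ a_i\simeq 1_{g_i}$.

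Fix $0<p<d$. We will cancel all the factors in three copies of $M_d$, except for one copy of $h_p$. Define $\nu_0,\dots,\nu_{d-1}\in\{1,2\}$ by
\[
\nu_{p-1}=\nu_p=1,\qquad\nu_{i-1}+\nu_i=3\quad\text{for }0<i<d,\ i\neq p.
\]
Form a table with three columns, in which each row is a sequence of three composable $d$-morphisms, read from left to right. The rows are
\[
\begin{array}{ll}
(\id,\ h_p,\ \id), & \text{once};\\[2pt]
(a_i,\ \id,\ b_{i+1}), & \text{for each $i$ with }\nu_i=1;\\[2pt]
(a_i,\ b_{i+1},\ \id)\ \text{ and }\ (\id,\ a_i,\ b_{i+1}), & \text{for each $i$ with }\nu_i=2.
\end{array}
\]
For each $0<i<d$, every column has exactly one entry with subscript $i$. Indeed, from left to right these entries are
\[
(a_p,h_p,b_p)\ \text{ if }i=p,\qquad
(a_i,b_i,b_i)\ \text{ if }(\nu_{i-1},\nu_i)=(2,1),\qquad
(a_i,a_i,b_i)\ \text{ if }(\nu_{i-1},\nu_i)=(1,2).
\]
By Lemma \ref{tensor} and symmetry, the tensor product of these $d-1$ entries of a column is $\preceq M_d$. The remaining entries are identities or copies of $a_0$ and $b_d$, which lie in $S$. So the tensor product $Y_t$ of the whole $t$-th column lies in $S$.

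The composite $Y_3\circ Y_2\circ Y_1$ is the tensor product of the composites of the rows. This is $h_p\otimes 1_G$, where $G=\bigotimes_ig_i^{\otimes\nu_i}$. It lies in $S$, and so $h_p\in S$ by Lemma \ref{absorb}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{criterion}(c) and \ref{main}(b)]
For Theorem \ref{criterion}(c), apply Proposition \ref{cancel} to the class of $d$-morphisms with a right adjoint. The converse holds because this class is stable under $\otimes$.

Put $\Dual'_2=\Dual_2$. Given a presentation $\Dual'_d$ equivalent to $\Dual_d$, choose handles of $X$ in it and put
\[
\Dual'_{d+1}=\Dual'_d[h_{0,d}^R][M_d^R][h_{d,0}^R].
\]
By Proposition \ref{oneadj} and Theorem \ref{criterion}(a) and (c), this corepresents $\CC\mapsto\CC_0^{(d+1)}$. So it is equivalent to $\Dual_{d+1}$. The presentation $\Dual'_n$ has $19+18(n-2)=18n-17$ cells.
\end{proof}

\subsection{Three directed cells in each dimension suffice}\label{attained}

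Say that a set $\Gamma$ of morphisms \textbf{generates} $\PP$ if, for each $0\leq j\leq n$, every closed class containing the $j$-dimensional members of $\Gamma$ contains all $j$-morphisms.

\begin{lemma}\label{tietze}
If $\PP$ is finitely presented and is generated by a finite set $\Gamma$, then it has a finite presentation whose directed cells are the members of $\Gamma$.
\end{lemma}

\begin{proof}
Call a map \textbf{thin} if it is a finite composite of attachments of invertible cells. If $B$ is obtained from $A$ by attaching finitely many cells, then the fold map $B\sqcup_AB\to B$ is thin. For one cell of type $(j,m)$, the fold attaches a cell of type $(j,m+1)$, since $\Sigma^j$ preserves pushouts. The general case follows by induction, because for $A\to B'\to B$ the map $B\sqcup_AB\to B\sqcup_{B'}B$ is a pushout of $B'\sqcup_AB'\to B'$.

We now work over $\PP$. Given $\QQ\to\PP$, say that $A\to\PP$ is \textbf{reachable} from $\QQ$ if it lifts to some thin extension of $\QQ$ over $\PP$. This property persists when $\QQ$ is enlarged. It also satisfies the following gluing rule: if $A_1$ and $A_2$ are reachable and $A_0$ is finitely presented, then $A_1\sqcup_{A_0}A_2$ is reachable. To see this, lift $A_1$ and $A_2$ to a common thin extension $\QQ'$. The two lifts of $A_0$ give a map $A_0\sqcup A_0\to\QQ'$. Its pushout along the fold of $A_0$ is a thin extension in which they are identified.

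We construct finite presentations $\QQ_j\to\PP$ with two properties. The directed cells of $\QQ_j$ are the members of $\Gamma$ of dimension at most $j$, and every morphism $F(\theta^{(i)})\to\PP$ with $i\leq j$ is reachable from $\QQ_j$. Let $\QQ_{-1}$ be initial. By the gluing rule, the boundary of any $j$-morphism is reachable from $\QQ_{j-1}$. So after a thin extension we can attach the $j$-dimensional members of $\Gamma$, and this defines $\QQ_j$. By the gluing rule again, composites and tensor products of reachable morphisms are reachable. The reachable $j$-morphisms thus form a closed class, which is everything because $\Gamma$ generates.

Applying the gluing rule along a finite presentation of $\PP$, we find that the identity of $\PP$ is reachable from $\QQ_n$. So there is a thin extension $\QQ$ of $\QQ_n$ for which $\rho:\QQ\to\PP$ has a section $\sigma$. It remains to show that $\rho$ is thin.

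The section factors as $\PP\to\PP\sqcup\QQ\to\QQ$, and the second map is a pushout of the fold of $\PP$. So $\sigma$ attaches finitely many cells, and the fold $\QQ\sqcup_\PP\QQ\to\QQ$ is thin. Its pushout along $\id\sqcup\rho:\QQ\sqcup_\PP\QQ\to\QQ\sqcup_\PP\PP=\QQ$ is $\rho$.
\end{proof}

\begin{proof}[Proof of the existence statement in Theorem \ref{main}(c)]
By Lemma \ref{generation} and Propositions \ref{dualadj} and \ref{cancel}, $\Dual_n$ is generated by the $3n+1$ morphisms
\[
X,\ X^R;\qquad h_{0,1},\ h_{1,0};\qquad h_{0,d},\ M_d,\ h_{d,0}\quad(2\leq d\leq n).
\]
Now apply Lemma \ref{tietze}.
\end{proof}

\subsection{Fewer directed cells do not suffice}\label{lower}

We define three classes of $d$-morphisms $w$ in $\Cosp_n$. For $d\geq 2$, let $\partial w$ be the disjoint union of the apexes of the $(d-2)$-dimensional source and target of $w$.
\begin{itemize}
\item $S_1$ consists of the $w$ for which $|sw|=\emptyset$ implies $|tw|=\emptyset$.
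\item $S_2$ consists of the $w$ for which $|tw|=\emptyset$ implies $|sw|=\emptyset$.
\item For $d\geq 2$, $S_3$ consists of the $w$ for which both maps $\pi_0|sw|\to\pi_0|w|\leftarrow\pi_0|tw|$ are bijective over the image $A_w\subset\pi_0|w|$ of $\pi_0(\partial w)$.
\end{itemize}

\begin{lemma}\label{classes}
These classes are closed.
\end{lemma}

\begin{proof}
They are unions of components and contain the identities. Let $w'$ be a whiskering of $w$ with $m$ along $z$, where $|z|=\emptyset$ in the case of a tensor product. Then $|sw'|$, $|w'|$ and $|tw'|$ are obtained from $|sw|$, $|w|$ and $|tw|$ by applying $-\sqcup_{|z|}|m|$. Such a pushout is empty exactly when both of its pieces are. So $S_1$ and $S_2$ are stable under whiskering, and they are clearly stable under composition.

Let $w\in S_3$. The map from $|z|$ factors through $\partial w$, so
\[
\pi_0|w'|=\big(A_w\sqcup_{\pi_0|z|}\pi_0|m|\big)\sqcup\big(\pi_0|w|\setminus A_w\big).
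\]
The maps from $\pi_0|sw'|$ and $\pi_0|tw'|$ are bijective over the first summand, and this summand contains $A_{w'}$. Hence $w'\in S_3$.

Finally, let $w_1,w_2\in S_3$ with $tw_1=sw_2=v$, and let $A\subset\pi_0|v|$ be the image of $\pi_0(\partial w_1)=\pi_0(\partial w_2)$. For $i=1,2$, the set $A$ is the preimage of $A_{w_i}$ and maps bijectively to it. So $A$ splits off from the pushout $\pi_0|w_1|\sqcup_{\pi_0|v|}\pi_0|w_2|$, and the maps from $\pi_0|sw_1|$ and $\pi_0|tw_2|$ are bijective over it. Hence $w_2\circ w_1\in S_3$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(c)]
Consider any presentation of $\Dual_n$, and let $Z:\Dual_n\to\Cosp_n$ send $X$ to a point. Let $1\leq d\leq n$. By Example \ref{spheres}, $Z(h_{0,d})\notin S_1$ and $Z(h_{d,0})\notin S_2$. For $d\geq 2$, the morphism $w=Z(h_{1,d-1})$ has $|sw|=S^0$ and $|w|=*$. It is the counit of $Z(h_{0,d-1})$, so $\partial w=S^{d-2}\sqcup S^{d-2}$ is nonempty. Hence $w\notin S_3$.

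By Lemmas \ref{generation} and \ref{classes}, for each of these classes there is a directed $d$-cell whose image lies outside it. The complements of the classes are pairwise disjoint. Indeed, outside $S_1$ only the source is empty, and outside $S_2$ only the target is empty. Outside $S_3$ neither is empty, since $\partial w\neq\emptyset$. This gives two directed $1$-cells, and three directed $d$-cells for each $2\leq d\leq n$.

For dimension $0$, send $X$ to $1$ in the discrete symmetric monoidal category $(\mathbb Z,+)$. This functor is surjective. By Lemma \ref{generation}, the images of the directed $0$-cells generate $\mathbb Z$ as a monoid, so there are at least two.
\end{proof}

\section{Other versions of the main theorem}\label{other}

\subsection{Arbitrary presentations}

We now prove Theorem \ref{general}. A map $\PP\to\widehat\PP$ \textbf{freely adjoins all adjoints} if $\widehat\PP$ has adjoints and $\Map(\widehat\PP,\CC)\to\Map(\PP,\CC)$ is an equivalence for every $\CC$ with adjoints. This determines $\widehat\PP$.

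The difficulty lies in dimension $n-1$, where Lemma \ref{ambi} does not apply and each generator needs an infinite string of adjoints. We obtain the whole string from the adjoints one dimension lower.

\begin{lemma}\label{mate}
Let $f\dashv g$ and $f'\dashv g'$ have units $\eta,\eta'$ and counits $\varepsilon,\varepsilon'$, where $f,f':x\to y$. Suppose that $\eta$ and $\varepsilon'$ have both adjoints. Then a morphism $\alpha:f\to f'$ has a left adjoint if and only if it has a right adjoint.
\end{lemma}

\begin{proof}
Consider the mate
\[
\alpha^*=(g\varepsilon')\circ(g\alpha g')\circ(\eta g'):g'\to g.
\]
If $\alpha$ has an adjoint on one side, then $\alpha^*$ has one on the same side, since each of its three factors does. We show that $\alpha$ then has an adjoint on the other side.

Let $\BB$ be the ambient category of $f$. Put $\KK=\ho_2(\BB(x,y))$, $\KK'=\ho_2(\BB(y,x))$ and $\mathcal L=\ho_2(\BB(y,y))$. Let $Y:\KK\to[\KK^{\mathrm{op}},\mathrm{Cat}]$ be the bicategorical Yoneda embedding, and define a pseudofunctor
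\[
V:(\KK')^{\mathrm{op}}\to[\KK^{\mathrm{op}},\mathrm{Cat}],\qquad V(v)(w)=\mathcal L(wv,\id_y).
\]
The object $\varepsilon\in V(g)(f)$ classifies the transformation $Y(f)\to V(g)$ given by $\phi\mapsto\varepsilon\circ(\phi g)$. This is an equivalence, with inverse $\psi\mapsto(\psi f)\circ(w\eta)$ at $w$. Similarly, $\varepsilon'$ gives an equivalence $Y(f')\to V(g')$.

Interchange and a triangle identity give $\varepsilon\circ(f\alpha^*)\simeq\varepsilon'\circ(\alpha g')$. By the Yoneda lemma, the two equivalences therefore identify $Y(\alpha)$ with $V(\alpha^*)$. Since $V$ reverses $1$-cells but not $2$-cells, it exchanges left and right adjoints. Since $Y$ is fully faithful, an adjoint of $Y(\alpha)$ comes from an adjoint of $\alpha$.
\end{proof}

\begin{definition}
Let $n\geq e+2$ and let $\PP$ be a presentation. We form $\widehat\PP$ by doing the following for each directed cell $x$ of $\PP$ whose dimension $j$ satisfies $e\leq j<n$. First adjoin right adjoints to the handles $h_{p,q}(x)$ of dimension less than $n$, in order of increasing dimension. Then adjoin left adjoints to those of dimension $n-1$.
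\end{definition}

This adds $3(n-j)(n-j+3)$ cells for each such $x$. So $\widehat\PP$ is finite if $\PP$ is.

\begin{proposition}\label{completion}
The map $\PP\to\widehat\PP$ freely adjoins all adjoints.
\end{proposition}

\begin{proof}
By Proposition \ref{oneadj}, we only need to show that $\widehat\PP$ has adjoints. In this proof, a handle means a handle of one of the cells $x$ above. Let $e\leq d<n$. By Proposition \ref{pascal}, each directed $d$-cell of $\widehat\PP$ is of one of three kinds. It is related by $\sim$ to a handle, or it is the right adjoint of a handle, or $d=n-1$ and it is the left adjoint of a handle.

Suppose that $d\leq n-2$. The unit and counit of a $d$-dimensional handle $h$ have right adjoints, so $h^R$ is also left adjoint to $h$, by Lemma \ref{ambi}. Thus every directed $d$-cell has both adjoints. By Lemma \ref{generation}, so does every $d$-morphism.

Call an $(n-2)$-morphism $f$ \textbf{good} if $u(f)$ and $c(f)$ have both adjoints. The good morphisms form a closed class. This follows from Lemma \ref{whisker}, and from the fact that the unit and counit of a composite are composites of whiskered units and counits. Handles of dimension $n-2$ are good by construction and Proposition \ref{pascal}.

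If $f$ is good, then so is $f^R$. Indeed, by Lemma \ref{ambi}, both $c(f)^R$ and $c(f)^L$ are units for $f^R\dashv f$, so $c(f)^R\sim c(f)^L$. The first has a left adjoint and the second has a right adjoint, so each has both. The same argument applies to the counits $u(f)^R$ and $u(f)^L$. Thus all directed $(n-2)$-cells are good, and so are all $(n-2)$-morphisms.

Every directed $(n-1)$-cell has an adjoint on at least one side. Its source and target are good, so it has both by Lemma \ref{mate}. A last application of Lemma \ref{generation} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Proposition \ref{completion} covers the cases $k=0$, $n\geq 3$ and $k\geq 1$, $n\geq 2$. For $k=0$, $n=1$ there is nothing to adjoin. For $k\geq 2$, $n=1$, adjoin a right adjoint to each directed $0$-cell. The braiding makes these adjoints two-sided, and Lemma \ref{generation} applies.

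There remain $(k,n)=(0,2)$ and $(1,1)$, where $e=n-1$. Let $\PP_0=F(\theta^{(e)})$. Obtain $\PP_m$ by adjoining $m$ successive right adjoints and $m$ successive left adjoints to its generating $e$-morphism. By Lemma \ref{generation} and Proposition \ref{oneadj}, the map $\PP_0\to\PP_\infty=\colim_m\PP_m$ freely adjoins all adjoints. Suppose that $\PP_\infty$ is finitely presented. By compactness, its identity factors through some $\PP_m$, compatibly with the maps from $\PP_0$. Then any $e$-morphism with $m$ successive adjoints on each side has infinitely many.

This is false. Consider the monoidal poset of monotone self-maps of $\{0<\dots<r\}$, or its delooping if $k=0$. Let $a_i$ send $i$ to $i-1$ and let $b_i$ send $i$ to $i+1$, both fixing all other elements. Then
\[
a_r\dashv b_{r-1}\dashv a_{r-1}\dashv\cdots\dashv a_1\dashv b_0 .
\]
The map $b_0$ has no right adjoint, because it does not preserve the least element. For $r>m$, a middle term of this string gives a contradiction.
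\end{proof}

\subsection{Tangential structures}\label{tangential}

We return to $k=\infty$. The following statement does not use the cobordism hypothesis.

\begin{theorem}\label{families}
Let $B$ be a CW complex, and let $D$ be a diagram of symmetric monoidal $n$-categories, indexed by the space $B$, whose values are equivalent to $\Dual_n$.
\begin{enumerate}
\item[(a)] The colimit of $D$ has a presentation with one copy of $\Dual_n$ for each $0$-cell of $B$, and one cell of type $(0,m)$ for each $m$-cell of $B$ with $m\geq 1$. It has adjoints.
\item[(b)] The colimit of $D$ is finitely presented if and only if $B$ is a finite space.
\end{enumerate}
\end{theorem}

\begin{proof}
An $m$-cell of $B$ changes the colimit by a pushout along $\colim_{S^{m-1}}\Dual_n\to\Dual_n$, where the diagram on the sphere is constant. Extending a functor into $\CC$ over this pushout means filling an $(m-1)$-sphere in $\CC_0^{(n)}$. This space is a union of components of $\CC_0$. So for $m\geq 1$ it is the same to fill the sphere in $\CC_0$, which is the effect of a cell of type $(0,m)$. All directed cells come from copies of $\Dual_n$, so the colimit has adjoints by Lemma \ref{generation}. This proves (a) and one direction of (b).

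For the converse we recover $B$ from the colimit. For a space $K$, let $\EE_K$ be the $\infty$-category of finite spaces with a map to $K$. Given a symmetric monoidal functor $Z:\PP\to\Cosp_n$, let $\Lambda_Z(K)$ be the space of its lifts along $\Cosp_n(\EE_K)\to\Cosp_n$. This is a functor of $K$, and it takes colimits of categories over $\Cosp_n$ to limits.

If $\PP=F(\theta^{(j)})$, then $Z$ is an iterated cospan $w$, and $\Lambda_Z(K)=\Map(|w|,K)$ because the apex is a terminal vertex. A finitely presented $\PP$ is built by finitely many pushouts from the initial object and the $F(\theta^{(j)})$. Finite spaces are stable under pushouts. So whenever $\PP$ is finitely presented, $\Lambda_Z$ is corepresented by a finite space.

If $\PP=\Dual_n$, then $\Lambda_Z$ is corepresented by $Z(X)$. This follows from Theorem \ref{main}(a), because $\Cosp_n(\EE_K)$ and $\Cosp_n$ have adjoints. Hence, for each $b\in B$, the functors $D(b)\to\Cosp_n$ for which $\Lambda$ is corepresented by a point form a contractible space. This condition does not refer to a choice of equivalence $D(b)\simeq\Dual_n$. So these contractible spaces form a diagram on $B$, and its limit provides a functor $Z:\colim D\to\Cosp_n$. For this functor, $\Lambda_Z$ is corepresented by $\colim_B*\simeq B$. If $\colim D$ is finitely presented, it follows that $B$ is finite.
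\end{proof}

The form of the cobordism hypothesis which we assume is that of \cite[Theorems 2.4.6 and 2.4.18]{Lurie}. The categories $\Bord_n^\zeta$ have adjoints. For $\CC$ with adjoints, evaluation at a point is an equivalence $\Map(\Bord_n^{\mathrm{fr}},\CC)\simeq\CC_0$. Moreover, $\Map(\Bord_n^\zeta,\CC)$ is naturally the space of $O(n)$-equivariant maps from the frame bundle of $\zeta$ to $\Map(\Bord_n^{\mathrm{fr}},\CC)$, where $O(n)$ acts on framings.

\begin{proof}[Proof of Corollary \ref{bord}]
By Theorem \ref{main}(a), $\Bord_n^{\mathrm{fr}}\simeq\Dual_n$. Restricting the action of $O(n)$ along $\zeta$ gives a diagram $D$ as in Theorem \ref{families}. Both $\colim D$ and $\Bord_n^\zeta$ have adjoints, and they corepresent the same functor on categories with adjoints. So they are equivalent, and Theorem \ref{families}(b) applies. For the last assertion, use Theorem \ref{families}(a) and omit the cells of $B$ of dimension greater than $n+1$. They impose nothing on functors into a weak $n$-category.
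\end{proof}

\section{Independence of the handle conditions}

It remains to prove Theorem \ref{criterion}(b). For $0<p<d$, the two neighbouring adjunctions already supply candidates for the unit and counit of $h_{p,d-p}$. So an example has to obstruct their cancellation. We do this with the Morse inequalities.

For a $(d+1)$-morphism $w$ of $\Cosp_{d+1}$, let $H_j(w)=H_j(|w|,|sw|;\mathbb Q)$ be the relative homology of the map $|sw|\to|w|$, and put
\[
\mu_i(w)=\sum_{j\leq i}(-1)^{i-j}\dim H_j(w).
\]

\begin{lemma}\label{morse}
The function $\mu_i$ vanishes on equivalences and is invariant under whiskering. It is subadditive under all compositions and under $\otimes$.
\end{lemma}

\begin{proof}
The first claim is clear, and the second is excision. For a composite along a $d$-morphism, there is an exact sequence
\[
H_{i+1}(w')\xrightarrow{\ \partial\ }H_i(w)\to H_i(w'\circ w)\to H_i(w')\to\cdots\to H_0(w')\to 0.
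\]
It gives $\mu_i(w'\circ w)=\mu_i(w)+\mu_i(w')-\operatorname{rank}\partial$. The other compositions and the tensor product reduce to this case by interchange.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}(b)]
Fix $I\subset\{0,\dots,d\}$ and put $\mu=\sum_{i\in I}\mu_i$. Let $B^{d+1}\mathbb Z$ be the strict symmetric monoidal $(d+1)$-category with one morphism in each dimension up to $d$, and with the integers as its $(d+1)$-morphisms. Regard it as a discrete $(d+1)$-fold Segal space, without completing it.

The product $\Cosp_{d+1}\times B^{d+1}\mathbb Z$ has the same morphisms as $\Cosp_{d+1}$ up to dimension $d$. Its $(d+1)$-morphisms are pairs $(w,\ell)$. By Lemma \ref{morse}, the pairs with $\ell\geq\mu(w)$ span a symmetric monoidal $(d+1)$-fold Segal subspace. Let $\CC$ be its completion. Completion is fully faithful and essentially surjective, so we may test for adjoints before completing.

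The assignment $w\mapsto(w,0)$ gives a symmetric monoidal functor $\iota_d\Cosp_{d+1}\to\CC$. So the point is $d$-dualizable in $\CC$, and its $d$-dimensional handles are those of Example \ref{spheres}.

Let $h=h_{p,d-p}$. An adjunction for $h$ in $\CC$ consists of an adjunction in $\Cosp_{d+1}$ together with integers $\ell\geq\mu(u(h))$ and $\ell'\geq\mu(c(h))$. The triangle identities require exactly that $\ell+\ell'=0$. So $h$ has a right adjoint if and only if
\[
\mu(u(h))+\mu(c(h))\leq 0.
\]
By Example \ref{spheres}, $H_*(u(h))$ is $\mathbb Q$ in degree $p$, and $H_*(c(h))$ is $\mathbb Q$ in degree $p+1$. Hence $\mu_i(u(h))+\mu_i(c(h))$ is $1$ for $i=p$ and $0$ otherwise. So $h_{p,d-p}$ fails to have a right adjoint exactly when $p\in I$.
\end{proof}

\end{document}
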